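\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\rdim}{\mathrm{rdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ocap}{\mathrm{ocap}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of the double variational principle]{A short proof of the double variational principle for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lindenstrauss and Tsukamoto showed that, under the marker property, mean dimension is a minimax value of rate distortion dimension over metrics and invariant measures.
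We give a short, self-contained proof.
The measures come from joinings with an i.i.d.\ process, and one application of Jensen's inequality estimates their rate distortion functions.
The optimal metric is given by a formula involving a generic sequence of continuous functions and a Cantor function.
Neither geometric measure theory nor an induction on scales is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

This paper gives an elementary proof of the theorem of Lindenstrauss and Tsukamoto \cite{LT} that expresses mean dimension in terms of information theory.
We begin with the statement. The remaining definitions are in \S\ref{section: preliminaries}.

By a \textbf{dynamical system} $(\X,T)$ we mean a homeomorphism $T$ of a nonempty compact metrizable space $\X$.
We write $\mdim(\X,T)$ for its mean dimension, $\mathscr{D}(\X)$ for the set of compatible metrics, and $\mathscr{M}^T(\X)$ for the set of invariant Borel probability measures.
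Each $d\in\mathscr{D}(\X)$ and $\mu\in\mathscr{M}^T(\X)$ determine a rate distortion function $R(d,\mu,\varepsilon)$.
Its growth is measured by the \textbf{upper and lower rate distortion dimensions}
\begin{align*}
 \overline{\rdim}(\X,T,d,\mu)&=\limsup_{\varepsilon\to0}\frac{R(d,\mu,\varepsilon)}{\log(1/\varepsilon)},\\
 \underline{\rdim}(\X,T,d,\mu)&=\liminf_{\varepsilon\to0}\frac{R(d,\mu,\varepsilon)}{\log(1/\varepsilon)}.
\end{align*}
Here and below $\log=\log_2$.
The system has the \textbf{marker property} if for each $L\geq1$ some open set $U$ is disjoint from $T^{-1}U,\dots,T^{-L}U$ and satisfies $\bigcup_{n\in\mathbb{Z}}T^nU=\X$.

\begin{theorem}[{\cite[Theorem 1.1]{LT}}]\label{main theorem}
Every dynamical system $(\X,T)$ with the marker property satisfies
\begin{equation}\label{eq: main}
\begin{split}
 \mdim(\X,T)&=\min_{d\in\mathscr{D}(\X)}\ \sup_{\mu\in\mathscr{M}^T(\X)}\overline{\rdim}(\X,T,d,\mu)\\
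 &=\min_{d\in\mathscr{D}(\X)}\ \sup_{\mu\in\mathscr{M}^T(\X)}\underline{\rdim}(\X,T,d,\mu).
\end{split}
\end{equation}
In particular, both minima are attained.
\end{theorem}

\subsection{Backgrounds}

Mean dimension is due to Gromov \cite{Gromov}.
Lindenstrauss and Weiss \cite{LW} introduced its metric counterpart, metric mean dimension, and showed that it is always an upper bound.
For extensions of infinite minimal systems, Lindenstrauss \cite{Lin} used Baire's theorem to find a metric whose lower metric mean dimension equals the mean dimension.
This is a dynamical form of the Pontrjagin--Schnirelmann theorem \cite{PS}.
Rate distortion dimension goes back to Kawabata and Dembo \cite{KD}.

The proof of Theorem \ref{main theorem} in \cite{LT} has two long parts.
The first produces invariant measures.
It passes through mean Hausdorff dimension, Howroyd's form of Frostman's lemma, a growth condition on covering numbers, and a version of Misiurewicz's block argument for mutual information.
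The same scheme has recently been followed in \cite[Theorem B]{LPSS}.
The second part produces a metric with the right \emph{upper} metric mean dimension.
It is an induction on scales which keeps track of simplicial complexes, their joins, approximately commuting simplicial maps, and Voronoi tilings.
Such an induction looks hard to avoid, because a generic map into an infinite dimensional Banach space does not give a suitable metric \cite[\S5.1]{LT}.

The closest later work is that of Gutman, Pessil and Wang \cite{GPW}.
They prove a double variational principle for Meyerovitch's dynamical dimension \cite{Mey} in terms of R\'enyi information dimension.
They deduce \eqref{eq: main} whenever dynamical dimension equals mean dimension, which by \cite{Mey} includes the marker case.
Their metric also comes from a construction, in a Banach space, that has to control all scales at once.
Their lower bound \cite[Theorem C]{GPW} has the same shape as Theorem \ref{theorem: measures} below.
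However, it concerns the entropy of a single observation, which dominates the rate distortion function, so it does not bound that function from below.

We replace both parts of the proof by direct arguments.
Beyond the definitions and their basic properties, we use only textbook facts, such as the theorems of Baire and Tietze, weak$^*$ compactness, and Jensen's inequality.

\subsection{Outline of the proof of Theorem \ref{main theorem}}

As in \cite{LT}, rate distortion dimension is trivially at most upper metric mean dimension, and two steps remain.
Both come down to counting how often finitely many functions take prescribed values along an orbit.

\medskip
\textbf{Step 1 (Measures).}
Suppose $s<\mdim(\X,T)$.
There are Lipschitz functions $f_1,\dots,f_M$ such that, for large $N$ and any targets $q_{n,i}\in(0,1)$, some point $x$ solves at least $sN$ of the equations $f_i(T^nx)=q_{n,i}$ with $0\leq n<N$.
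Choosing the targets at random and averaging, we obtain a joining of $\X$ with an i.i.d.\ uniform process in which at least $s$ equations hold per unit time.
An $\varepsilon$-accurate description of the orbit then locates that many independent uniform variables to within about $\varepsilon$.
This costs about $s\log(1/\varepsilon)$ bits per unit time.

\medskip
\textbf{Step 2 (Metrics).}
Fix a very thin Cantor set $\Gamma\subset\mathbb{R}$ with Cantor function $\theta$.
For a generic sequence of continuous functions $f_1,f_2,\dots$, the values $f_i(T^nx)$ fall in $\Gamma$ at most $\mdim(\X,T)$ times per unit time.
Away from $\Gamma$ the function $\theta$ takes only finitely many values, so the cost of describing $\theta(f_i(T^nx))$ there does not grow with the precision.
Consequently
\[ d(x,y)=\max_{i\geq1}a_i\,|\theta(f_i(x))-\theta(f_i(y))| \]
is an optimal metric if $a_i\to0$ fast enough.
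The generic object is $(f_i)$ and not $(\theta\circ f_i)$, which is how we get around the obstruction in \cite[\S5.1]{LT}.

\medskip
Several ingredients are borrowed.
The topological lemma in Step 1 is the compression argument of \cite[Theorem 4.2]{LW}; see also \cite[\S3.2]{LT} and \cite{Barak}.
The use of Jensen's inequality is the easy half of the Donsker--Varadhan formula \cite{DV}, and a related duality appears in \cite{KD,LT}.
Generic maps with few coordinates in a given set are familiar from the Menger--N\"obeling theorem \cite[Chapter V]{HW}.
Perturbing a function block by block along orbits is the method of \cite{Lin}, and closed towers are used for a similar purpose in \cite[Theorem 9.2]{Mey}.
Our tower lemma is a form of Niu's uniform Rokhlin property \cite{Niu}, and its proof is a one-sided variant of the tiling construction in \cite{GLT}.
What we believe to be new is the joining in Step 1 and the use of the Cantor function in Step 2.

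\subsection{Organization of the paper}

Definitions are collected in \S\ref{section: preliminaries}.
In \S\ref{section: reduction} we state the two steps precisely and derive Theorem \ref{main theorem} from them.
They are proved in \S\ref{section: measures} and \S\ref{section: metrics}, which can be read in either order.

\section{Preliminaries}\label{section: preliminaries}

\subsection{Topological and metric mean dimensions}

Simplicial complexes are finite, Euclidean spaces carry the maximum norm, and $[N]=\{0,\dots,N-1\}$.

Let $(\X,d)$ be a compact metric space.
A continuous map on $\X$ is an \textbf{$\varepsilon$-embedding} if all its fibers have diameter less than $\varepsilon$.
Let $\widim_\varepsilon(\X,d)$ be the least dimension of a simplicial complex that receives an $\varepsilon$-embedding from $\X$.
Let $\#(\X,d,\varepsilon)$ be the least number of sets of diameter less than $\varepsilon$ needed to cover $\X$.
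The sets may be taken to be open, since they can be enlarged slightly.

For a dynamical system put $d_N(x,y)=\max_{n\in[N]}d(T^nx,T^ny)$.
The \textbf{mean dimension} and the \textbf{upper metric mean dimension} are
\begin{align*}
 \mdim(\X,T)&=\sup_{\varepsilon>0}\ \lim_{N\to\infty}\frac{\widim_\varepsilon(\X,d_N)}{N},\\
 \overline{\mdim}_{\mathrm{M}}(\X,T,d)&=\limsup_{\varepsilon\to0}\frac{S(\X,T,d,\varepsilon)}{\log(1/\varepsilon)},
\end{align*}
where $S(\X,T,d,\varepsilon)=\lim_{N\to\infty}N^{-1}\log\#(\X,d_N,\varepsilon)$.
The limits in $N$ exist by subadditivity, and $\mdim(\X,T)$ does not depend on $d$.

\subsection{Mutual information and rate distortion theory}

For random variables with finitely many values, the \textbf{mutual information} is $I(X;Y)=H(Y)-H(Y|X)$.
In general $I(X;Y)$ is the supremum of this quantity over all measurable finite-valued functions of $X$ and of $Y$.

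The \textbf{rate distortion function} $R(d,\mu,\varepsilon)$ is the infimum of $I(X;Y)/N$ over all $N\geq1$ and all jointly distributed $X\in\X$ and $Y=(Y_0,\dots,Y_{N-1})\in\X^N$ such that
\begin{equation}\label{eq: distortion}
 \mathrm{Law}(X)=\mu,\qquad \frac1N\sum_{n\in[N]}\mathbb{E}\,d(T^nX,Y_n)<\varepsilon.
\end{equation}
It suffices to consider $Y$ with finitely many values.
Indeed, rounding each $Y_n$ to a sufficiently dense finite set preserves \eqref{eq: distortion} and does not increase $I(X;Y)$.
For such $Y$ write $p(y)=\mathbb{P}(Y=y)$ and $p(y|x)=\mathbb{P}(Y=y\mid X=x)$.
Martingale convergence along finer and finer partitions of $\X$ gives the standard formula
\begin{equation}\label{eq: information}
 I(X;Y)=H(Y)-H(Y|X)=\mathbb{E}\log\frac{p(Y|X)}{p(Y)}.
\end{equation}

\subsection{A compactness lemma}

Both steps use the following observation.

\begin{lemma}\label{lemma: compactness}
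Consider finitely many continuous functions $u_j:\X\to[0,\infty)$, of which at most $k$ vanish at any one point.
Then there is $\eta>0$ such that at most $k$ of them are less than $\eta$ at any one point.
\end{lemma}

\begin{proof}
For each set $J$ of $k+1$ indices, $\max_{j\in J}u_j$ is continuous and positive on the compact space $\X$.
Take $\eta>0$ smaller than all these functions.
\end{proof}

\section{The proof of the double variational principle}\label{section: reduction}

We start with the easy comparison.

\begin{proposition}\label{prop: easy}
For all $d$, $\mu$ and $\varepsilon$ we have $R(d,\mu,\varepsilon)\leq S(\X,T,d,\varepsilon)$.
\end{proposition}

\begin{proof}
Partition $\X$ into $\#(\X,d_N,\varepsilon)$ Borel sets of $d_N$-diameter less than $\varepsilon$, and mark a point in each.
Let $X$ have law $\mu$, let $X'$ be the marked point of the set containing $X$, and put $Y_n=T^nX'$.
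Then \eqref{eq: distortion} holds and $I(X;Y)\leq H(Y)\leq\log\#(\X,d_N,\varepsilon)$.
Divide by $N$ and let $N\to\infty$.
\end{proof}

Here are the two main steps. They correspond to \cite[Corollary 3.13 and Theorem 3.12]{LT}.

\begin{theorem}[Measures]\label{theorem: measures}
Let $(\X,T)$ be any dynamical system, let $d\in\mathscr{D}(\X)$, and let $s<\mdim(\X,T)$.
There are $\mu\in\mathscr{M}^T(\X)$ and $c>0$ such that
\[ R(d,\mu,\varepsilon)\geq s\log(1/\varepsilon)-c\qquad(0<\varepsilon<1). \]
\end{theorem}

\begin{theorem}[Metrics]\label{theorem: metrics}
If $(\X,T)$ has the marker property, then some $d\in\mathscr{D}(\X)$ satisfies
$\overline{\mdim}_{\mathrm{M}}(\X,T,d)\leq\mdim(\X,T)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main theorem}]
By Theorem \ref{theorem: measures} and Proposition \ref{prop: easy}, every $d\in\mathscr{D}(\X)$ satisfies
\begin{align*}
 \mdim(\X,T)&\leq\sup_\mu\underline{\rdim}(\X,T,d,\mu)\\
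 &\leq\sup_\mu\overline{\rdim}(\X,T,d,\mu)\leq\overline{\mdim}_{\mathrm{M}}(\X,T,d).
\end{align*}
For the metric of Theorem \ref{theorem: metrics} all four quantities are equal.
\end{proof}

\section{Proof of Theorem \ref{theorem: measures}: Joining with an i.i.d.\ process}\label{section: measures}

Choose $r>0$ with $\lim_N\widim_r(\X,d_N)/N>s$.
Cover $\X$ by balls of radius $r/4$ with centers $z_1,\dots,z_M$.
The functions
\[ f_i(x)=\min\bigl\{1,\max\{0,\,2-4d(x,z_i)/r\}\bigr\}\qquad(1\leq i\leq M) \]
take values in $[0,1]$, are $(4/r)$-Lipschitz, and satisfy
\begin{equation}\label{eq: separation}
 d(x,y)\geq r\ \Longrightarrow\ f_i(x)=1\text{ and }f_i(y)=0\text{ for some }i.
\end{equation}
In this section, $(n,i)$ ranges over $[N]\times\{1,\dots,M\}$ unless stated otherwise.

\subsection{Hitting prescribed values}

\begin{lemma}\label{lemma: targets}
For any $N\geq1$ and any numbers $q_{n,i}\in(0,1)$, there is $x\in\X$ such that $f_i(T^nx)=q_{n,i}$ for at least $\widim_r(\X,d_N)$ pairs $(n,i)$.
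\end{lemma}

\begin{proof}
Let $k$ be the largest number of these equations solved by a single point.
By Lemma \ref{lemma: compactness} there is $\eta>0$ such that each $x$ satisfies $|f_i(T^nx)-q_{n,i}|<\eta$ for at most $k$ pairs.
We may assume that $\eta<q_{n,i}<1-\eta$ for all pairs.
Let $\beta_{n,i}:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,q_{n,i}-\eta]$ and equal to $1$ on $[q_{n,i}+\eta,1]$.
Define
\[ \Phi:\X\to[0,1]^{NM},\qquad \Phi(x)=\bigl(\beta_{n,i}(f_i(T^nx))\bigr)_{n,i}. \]
At most $k$ coordinates of $\Phi(x)$ lie outside $\{0,1\}$, so $\Phi$ maps into the $k$-skeleton of the cube, which is a $k$-dimensional polyhedron.
If $d_N(x,y)\geq r$, then $\Phi(x)\neq\Phi(y)$ by \eqref{eq: separation}.
As the fibers of $\Phi$ are compact, it is an $r$-embedding for $d_N$.
Hence $\widim_r(\X,d_N)\leq k$.
\end{proof}

\subsection{The joining}\label{subsection: joining}

Let $\Omega=[0,1]^{\mathbb{Z}\times\{1,\dots,M\}}$, with the shift $(\sigma q)_{n,i}=q_{n+1,i}$ and the product Lebesgue measure $m$.
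On $\X\times\Omega$ define
\[ \psi(x,q)=\bigl|\{i: f_i(x)=q_{0,i}\}\bigr|. \]

\begin{lemma}\label{lemma: joining}
There is a $(T\times\sigma)$-invariant probability measure $\lambda$ on $\X\times\Omega$ whose second marginal is $m$ and for which $\int\psi\,d\lambda\geq s$.
\end{lemma}

\begin{proof}
Let $m_N$ be the product measure on $\Omega$ under which each coordinate is uniform on $\{\frac1{N+1},\dots,\frac N{N+1}\}$.
It is shift-invariant, and $m_N\to m$ in the weak$^*$ topology.
For $q$ in its support, let $x_N(q)$ be a point given by Lemma \ref{lemma: targets}, chosen as a function of $(q_{n,i})_{n\in[N],\,i\leq M}$.
That array has finitely many possible values, so $x_N$ is measurable.
Let $\nu_N$ be the law of $(x_N(q),q)$ under $m_N$, and put
\[ \lambda_N=\frac1N\sum_{n\in[N]}(T\times\sigma)^n_*\nu_N. \]
Then $\lambda_N$ has second marginal $m_N$, and $\int\psi\,d\lambda_N\geq\widim_r(\X,d_N)/N$.
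Any weak$^*$ limit point $\lambda$ of $(\lambda_N)$ is invariant and has second marginal $m$.
Since $\psi$ is a sum of indicator functions of closed sets, it is upper semicontinuous.
Therefore $\int\psi\,d\lambda\geq\liminf_N\int\psi\,d\lambda_N\geq s$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: measures}}

Let $\mu\in\mathscr{M}^T(\X)$ be the first marginal of $\lambda$.
Fix $0<\varepsilon<1$, and let $X,Y$ satisfy \eqref{eq: distortion}, with $Y$ taking finitely many values.
We realize them together with a third variable $Q\in\Omega$, by giving $(X,Q,Y)$ the law $p(y|x)\,d\lambda(x,q)$.
The law of $(X,Y)$ is unchanged, and $(X,Q)$ has law $\lambda$.

We measure how well $y$ predicts $q$ by
\[ G(q,y)=\sum_{n,i}\gamma\bigl(q_{n,i}-f_i(y_n)\bigr),\qquad
   \gamma(t)=\max\Bigl\{0,\ \log\frac1\varepsilon-\frac{|t|}{\varepsilon}\Bigr\}. \]
For every $a\in\mathbb{R}$,
\[ \int_0^1 2^{\gamma(t-a)}\,dt\leq1+\frac1\varepsilon\int_{\mathbb{R}}2^{-|t|/\varepsilon}\,dt=1+\frac2{\ln2}<4. \]
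Because $m$ is a product measure, $\int2^{G(q,y)}\,dm(q)\leq4^{MN}$ for every $y$.
Now \eqref{eq: information} and Jensen's inequality give
\begin{equation}\label{eq: Jensen}
\begin{split}
 \mathbb{E}\,G(Q,Y)-I(X;Y)&=\mathbb{E}\log\frac{2^{G(Q,Y)}p(Y)}{p(Y|X)}\\
 &\leq\log\sum_y p(y)\int2^{G(q,y)}\,d\lambda(x,q)\leq2MN.
\end{split}
\end{equation}

On the other hand, $\gamma\geq0$ and $f_i$ is $(4/r)$-Lipschitz, so
\[ \gamma\bigl(Q_{n,i}-f_i(Y_n)\bigr)\geq 1_{\{f_i(T^nX)=Q_{n,i}\}}\log\frac1\varepsilon-\frac{4}{r\varepsilon}\,d(T^nX,Y_n). \]
Sum over $(n,i)$ and take expectations.
By the invariance of $\lambda$, the indicators contribute $N\int\psi\,d\lambda\geq Ns$.
Together with \eqref{eq: distortion} this yields
\[ \mathbb{E}\,G(Q,Y)\geq Ns\log(1/\varepsilon)-4MN/r. \]
Comparing with \eqref{eq: Jensen}, we get $I(X;Y)/N\geq s\log(1/\varepsilon)-c$ with $c=M(2+4/r)$.
\qed

\section{Proof of Theorem \ref{theorem: metrics}: Generic functions and a Cantor function}\label{section: metrics}

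If $\mdim(\X,T)=\infty$, any metric will do.
So we assume that $D:=\mdim(\X,T)$ is finite and that $(\X,T)$ has the marker property.

\subsection{Preparations on a thin Cantor set}

Put
\[ \Gamma=\Bigl\{\sum_{j\geq1}\omega_j2^{-j^2}:\ \omega_j\in\{0,1\}\Bigr\}\subset[0,1]. \]
For every $j$, this compact set is covered by $2^j$ intervals of length $2^{-j^2}$.
Choosing the digits $\omega_j$ by fair coin tosses gives a nonatomic probability measure on $\Gamma$.
Its distribution function $\theta:\mathbb{R}\to[0,1]$ is continuous, equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and is constant on each component of $\mathbb{R}\setminus\Gamma$.
Let $\Gamma_\eta$ be the open $\eta$-neighborhood of $\Gamma$.
Only finitely many components of $\mathbb{R}\setminus\Gamma$ have length at least $2\eta$, so
\begin{equation}\label{eq: finite}
 \theta(\mathbb{R}\setminus\Gamma_\eta)\text{ is finite for every }\eta>0.
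\end{equation}

\begin{lemma}\label{lemma: general position}
Let $P$ be a $k$-dimensional simplicial complex, and let $g:P\to\mathbb{R}^p$ be affine on each simplex.
For Lebesgue almost every $w\in\mathbb{R}^p$, each point of $g(P)+w$ has at most $k$ coordinates in $\Gamma$.
\end{lemma}

\begin{proof}
Let $J$ be a set of $k+1$ coordinates, and let $Z$ be the projection of $g(P)$ to $\mathbb{R}^J$.
If some point of $g(P)+w$ has all its $J$-coordinates in $\Gamma$, then the projection of $w$ lies in $\Gamma^J-Z$.
So it suffices to show that this difference set is null in $\mathbb{R}^J$.
We can cover $Z$ by $O(2^{kj^2})$ cubes of side $2^{-j^2}$, and $\Gamma^J$ by $2^{(k+1)j}$ such cubes.
Hence $\Gamma^J-Z$ has measure $O(2^{(k+1)j-j^2})$, which tends to $0$ as $j\to\infty$.
\end{proof}

\subsection{Dynamical tower construction}

The \textbf{orbit capacity} (cf.\ \cite{LW}) of a bounded function $u:\X\to[0,\infty)$ is
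\[ \ocap(u)=\lim_{n\to\infty}\frac1n\sup_{x\in\X}\sum_{t\in[n]}u(T^tx). \]
By subadditivity the limit exists and equals the infimum over $n$.
For a set $E$ we write $\ocap(E)=\ocap(1_E)$.
The marker property is used only in the next lemma.

\begin{lemma}\label{lemma: tower}
For any $N\geq1$ and $\delta>0$ there is a closed set $K\subset\X$ such that $K,TK,\dots,T^{N-1}K$ are pairwise disjoint and the complement $E$ of their union has $\ocap(E)<\delta$.
\end{lemma}

\begin{proof}
Take an integer $L>2N/\delta$ and an open set $U$ as in the marker property.
By compactness, $\X=U\cup TU\cup\dots\cup T^HU$ for some $H$.
Let $h$ be a multiple of $\dist(\cdot,\X\setminus U)$ so large that $\max_{0\leq a\leq H}h(T^{-a}x)>H$ for all $x$.
Below, $a,b,c$ are nonnegative integers.
Since $h$ is bounded, we can define
\[ \rho(x)=\max\{a: h(T^{-a}x)>a\}. \]
(Think of each visit to $U$ as starting a clock whose lifetime is the value of $h$. Then $\rho$ is the reading of the oldest clock still running.)
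The sets
\[ K_a=\{x: h(T^{-a}x)\geq a+N\ \text{ and }\ h(T^{-b}x)\leq b\text{ for all }b>a\} \]
are closed, and they are empty for large $a$.
Thus $K=K_0\cup K_N\cup K_{2N}\cup\cdots$ is closed.
If $x\in K_a$ and $j\in[N]$, the definitions give $\rho(T^jx)=a+j$.
So $\rho\equiv j\pmod N$ on $T^jK$, and these $N$ sets are disjoint.

Let $x\in E$, and write $\rho(x)=a+j$ with $N\mid a$ and $j\in[N]$.
Since $T^{-j}x\notin K_a$, one of the following holds.
\begin{itemize}
 \item $h(T^{-a-j}x)<a+N$. Then $c=a+j=\rho(x)$ satisfies $c<h(T^{-c}x)<c+N$.
 \item $h(T^{-b-j}x)>b$ for some $b>a$. Then $c=b+j$ exceeds $\rho(x)$, and so $c-N<b<h(T^{-c}x)\leq c$.
\end{itemize}
In both cases $h(T^{-c}x)>0$, that is, $T^{-c}x\in U$, and $|h(T^{-c}x)-c|<N$.

Consequently, along any orbit, a time $t$ with $T^tx\in E$ satisfies $|\tau+h(T^\tau x)-t|<N$ for some time $\tau$ with $T^\tau x\in U$.
Each $\tau$ accounts for at most $2N$ times $t$, all within distance $N+\max h$ of $\tau$.
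Distinct visits to $U$ are more than $L$ apart.
Hence $\ocap(E)\leq2N/L<\delta$.
\end{proof}

\subsection{Generic functions seldom hit the Cantor set}

For a continuous map $F=(f_1,\dots,f_M):\X\to\mathbb{R}^M$ and a set $A\subset\mathbb{R}$, put
\[ \hit(F,A)=\ocap\Bigl(\sum_{i=1}^M1_A\circ f_i\Bigr). \]
For every real $c$ we have
\begin{equation}\label{eq: thickening}
 \hit(F,\Gamma)<c\ \Longrightarrow\ \hit(F,\Gamma_\eta)<c\text{ for some }\eta>0.
\end{equation}
Indeed, choose $n$ and $k<cn$ such that every $x$ has $f_i(T^tx)\in\Gamma$ for at most $k$ pairs $(t,i)$ with $t\in[n]$.
Lemma \ref{lemma: compactness}, applied to the functions $\dist(f_i(T^tx),\Gamma)$, gives the same bound for some $\Gamma_\eta$.
Then $\hit(F,\Gamma_\eta)\leq k/n$.

\begin{proposition}\label{prop: generic}
For any $M\geq1$ and $\delta>0$, the maps $F$ with $\hit(F,\Gamma)<D+\delta$ form an open dense subset of $C(\X,\mathbb{R}^M)$.
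\end{proposition}

\begin{proof}
If $\norm{F'-F}<\eta$ everywhere, then $\hit(F',\Gamma)\leq\hit(F,\Gamma_\eta)$.
So openness follows from \eqref{eq: thickening}.

For density, fix $F$ and $\eta>0$.
Take any compatible metric $d$, and $\varepsilon>0$ such that $d(x,y)<\varepsilon$ implies $\norm{F(x)-F(y)}<\eta$.
There are $N$ and an $\varepsilon$-embedding $\pi:(\X,d_N)\to P$ into a simplicial complex of dimension $k<(D+\delta/2)N$.
By compactness, after subdividing $P$ we may assume that $d_N(x,y)<\varepsilon$ whenever $\pi(x)$ and $\pi(y)$ lie in the open star of a common vertex.

For each vertex $v$ whose open star meets $\pi(\X)$, pick $x_v$ with $\pi(x_v)$ in that star, and set
\[ g(v)=\bigl(F(x_v),F(Tx_v),\dots,F(T^{N-1}x_v)\bigr)\in(\mathbb{R}^M)^N. \]
Set $g(v)=0$ at the other vertices, and extend $g$ affinely over each simplex.
The point $\pi(x)$ is a convex combination of vertices whose open stars contain it.
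Hence $g(\pi(x))$ is within $\eta$ of $(F(T^jx))_{j\in[N]}$.
Choose $w$ as in Lemma \ref{lemma: general position} with $\norm{w}<\eta$, and write $g\circ\pi+w=(G_0,\dots,G_{N-1})$.
Then, for every $x\in\X$,
\begin{itemize}
 \item $\norm{G_j(x)-F(T^jx)}\leq2\eta$ for all $j\in[N]$;
 \item at most $k$ of the $MN$ coordinates of $(G_j(x))_{j\in[N]}$ lie in $\Gamma$.
\end{itemize}

Take $K$ and $E$ from Lemma \ref{lemma: tower}, with $\ocap(E)<\delta/(2M)$.
On the closed set $\X\setminus E$ define
\[ F'(T^jx)=G_j(x)\qquad(x\in K,\ j\in[N]). \]
This is continuous, since the sets $T^jK$ are closed and disjoint.
Applying Tietze's theorem to the coordinates of $F'-F$, we extend $F'$ continuously to $\X$ with $\norm{F'-F}\leq2\eta$.

The times that an orbit spends outside $E$ split into disjoint passages through $K,TK,\dots,T^{N-1}K$.
During one passage the coordinates of $F'$ hit $\Gamma$ at most $k$ times in total, and at most $n/N+2$ passages meet the time interval $[n]$.
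Each time spent in $E$ adds at most $M$ hits.
Therefore
\[ \hit(F',\Gamma)\leq k/N+M\,\ocap(E)<D+\delta.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{theorem: metrics}}\label{subsection: metric}

The product space $C(\X,\mathbb{R})^{\mathbb{N}}$ is completely metrizable.
By Proposition \ref{prop: generic}, for each $M$ the condition
\begin{equation}\label{eq: generic}
 \hit\bigl((f_1,\dots,f_M),\Gamma\bigr)<D+1/M
\end{equation}
defines an open dense set of sequences $(f_i)$.
So does the condition that some $f_i$ belongs to a given nonempty open subset of the separable space $C(\X,\mathbb{R})$.
By Baire's theorem there is a sequence $(f_i)$ that is dense in $C(\X,\mathbb{R})$ and satisfies \eqref{eq: generic} for all $M$.

Put $g_i=\theta\circ f_i:\X\to[0,1]$.
If $x\neq y$, then $f_i(x)<0$ and $f_i(y)>1$ for some $i$, so the $g_i$ separate points.
By \eqref{eq: generic}, \eqref{eq: thickening} and \eqref{eq: finite}, for each $M$ there is a finite set $V_M$ such that, for all large $n$ and all $x\in\X$,
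\begin{equation}\label{eq: few free values}
 \bigl|\{(t,i): t\in[n],\ i\leq M,\ g_i(T^tx)\notin V_M\}\bigr|\leq(D+1/M)\,n.
\end{equation}
Choose $1>a_1>a_2>\cdots\to0$ with $(|V_M|+1)^M\leq a_M^{-1/M}$ for all $M$, and define
\[ d(x,y)=\max_{i\geq1}a_i\,|g_i(x)-g_i(y)|. \]
This is a continuous metric on the compact space $\X$, so it belongs to $\mathscr{D}(\X)$.

Let $0<\varepsilon\leq a_1$, and take $M$ with $a_{M+1}<\varepsilon\leq a_M$.
For $i\leq M$ round $g_i$ by
\[ \hat g_i(x)=\begin{cases} g_i(x)&\text{if }g_i(x)\in V_M,\\
   \varepsilon\lfloor g_i(x)/\varepsilon\rfloor&\text{otherwise,}\end{cases} \]
so that $\hat g_i\leq g_i<\hat g_i+\varepsilon$.
Partition $\X$ according to the array $(\hat g_i(T^tx))_{t\in[n],\,i\leq M}$.
Each cell has $d_n$-diameter at most $\max\{a_1\varepsilon,a_{M+1}\}<\varepsilon$.

To specify an array, first say for each of its $Mn$ entries which element of $V_M$ it is, or else that it comes from the second case of the rounding.
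For large $n$, by \eqref{eq: few free values}, at most $(D+1/M)n$ entries come from the second case, and each of them has at most $2/\varepsilon$ possible values.
Thus
\[ \#(\X,d_n,\varepsilon)\leq(|V_M|+1)^{Mn}\,(2/\varepsilon)^{(D+1/M)n}\leq(2/\varepsilon)^{(D+2/M)n}, \]
where we used $(|V_M|+1)^M\leq a_M^{-1/M}\leq\varepsilon^{-1/M}$.
It follows that
\[ S(\X,T,d,\varepsilon)\leq(D+2/M)\log(2/\varepsilon). \]
Since $M\to\infty$ as $\varepsilon\to0$, we conclude that $\overline{\mdim}_{\mathrm{M}}(\X,T,d)\leq D$.
\qed

\begin{remark}
The same proof recovers the extension of \eqref{eq: main} given in \cite{GPW}.
Drop the marker property, and let $D$ be Meyerovitch's dynamical dimension, assumed finite:
\[ D=\sup_{\mathcal{U}}\ \inf_{\mathcal{W}}\ \sup_{\mu\in\mathscr{M}^T(\X)}\int\mathrm{ord}(\mathcal{W},x)\,d\mu(x). \]
Here $\mathcal{U}$ runs over finite open covers, $\mathcal{W}$ over their finite open refinements, and $\mathrm{ord}(\mathcal{W},x)+1$ is the number of members of $\mathcal{W}$ containing $x$.

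Proposition \ref{prop: generic} still holds.
For density, take $\mathcal{W}$ of small mesh for which the inner supremum is less than $D+\delta$, a subordinate partition of unity $(\varphi_W)$, and points $x_W\in W$.
Put $F'=\sum_W\varphi_WF(x_W)+w$.
By Lemma \ref{lemma: general position}, applied to each simplex of the nerve of $\mathcal{W}$, we can choose a small $w$ so that $F'(x)$ has at most $\mathrm{ord}(\mathcal{W},x)$ coordinates in $\Gamma$ for every $x$.
The number of such coordinates is upper semicontinuous in $x$.
Averaging along orbits as in \S\ref{subsection: joining} shows that its orbit capacity is at most its integral against some invariant measure, so $\hit(F',\Gamma)<D+\delta$.

Now \S\ref{subsection: metric} applies unchanged and gives a metric with $\overline{\mdim}_{\mathrm{M}}(\X,T,d)\leq D$.
Hence \eqref{eq: main} holds whenever $D=\mdim(\X,T)$.
We do not address the conjecture of \cite{LT} that \eqref{eq: main} holds for all systems.
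\end{remark}

\end{document}
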